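\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\vs}{\varsigma}
\newcommand{\So}{\mathscr{S}_1}
\newcommand{\Sc}{\overline{\mathscr{S}}_1}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\opsi}{\mathring{\psi}}
\newcommand{\ophi}{\mathring{\phi}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}

\title{Arbitrarily Many Interacting Electrons and Photons\\ in One Space Dimension:\\ Covariant Well-Posedness and Asymptotic Completeness}
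\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kiessling, Lienert and Tahvildar-Zadeh proved well-posedness of a Lorentz-covariant two-time system describing one electron and one photon that reflect off each other in one space dimension. Their theorem is extended here to any number of particles, any masses, and the full $U(2)$ family of current-conserving contact conditions, chosen independently for each pair. No Yang--Baxter relation is required. A solution is $C^q$ exactly when its data are $C^q$ and compatible to order $q$, and the evolution between Cauchy surfaces is unitary. For indistinguishable photons we also prove that the wave operators which decouple the photons exist, and that their range consists precisely of the states in which no photon is enclosed between two perfectly reflecting electrons. Hence the scattering operator is always unitary, and asymptotic completeness holds if and only if at most one electron reflects perfectly. In particular, photon capture in the original two-body model is almost surely not permanent.
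\end{abstract}

\section{Introduction and summary of main results}

\begin{quote}\small\it
``The general theory of quantum mechanics is now almost complete, the imperfections that still remain being in connection with the exact fitting in of the theory with relativity ideas.''

\hfill ---{\bf P. A. M. Dirac,} ``Quantum Mechanics of Many-Electron Systems'' (1929)
\end{quote}

Almost a century later, this exact fit has been achieved rigorously for only a few interacting many-body systems. One source of examples is Dirac's multi-time formalism \cite{Dir1932}, in which the wave function has one spacetime argument for each particle. Kiessling, Lienert and Tahvildar-Zadeh \cite{KLTZ2020} used it, together with the photon wave equation of \cite{KTZ2018}, to model the Compton effect in $1+1$ dimensions. In their model one electron and one photon obey free equations at space-like separation and reflect perfectly on contact. Their main theorem \cite[Thm.~5.1]{KLTZ2020} says that compactly supported $C^1$ data which satisfy the contact condition determine a unique global solution, and that this solution is continuous and piecewise $C^1$.

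The program of \cite{KLTZ2020} aims at a theory of any fixed number of electrons and photons, ultimately in $3+1$ dimensions. Its numerical experiments also raise a question about long times, since they show trajectories on which the photon seems to become bound to the electron. The present paper stays in $1+1$ dimensions. It removes the restrictions on the particle number and on the contact condition, and it determines when the photons escape.

Several many-body results precede ours. Lienert \cite{Lie2015} solved a model of two massless particles with contact interaction, and Lienert and Nickel \cite{LN2015} extended it to $N$ identical massless fermions. In \cite{LN2020} they constructed $C^1$ solutions for one species of fermions, massless or massive, with creation and annihilation up to a bounded particle number. With creation switched off, this covers $N$ identical Dirac particles with a single contact phase. The closest work on mixtures is that of Frolov, Leigh and Tahvildar-Zadeh \cite{FLTZ2023}, who treat one photon between two perfectly reflecting electrons. There the photon can bounce arbitrarily often in a finite time, and the solution is an $L^2$-convergent sum of diagrams. We know of no existence theorem for general mixtures with partial transmission, and of no many-body scattering theory for these electron-photon models. (For Compton scattering in a field-theoretic model with an infrared cutoff, asymptotic completeness is proved in \cite{FGS2004}.)

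Our results are the following.
\begin{enumerate}
\item \emph{Well-posedness} (Theorem~\ref{thm:main}). For any number of particles, any masses, and any reflection and transmission amplitudes allowed by current conservation, the multi-time problem is globally well-posed. The evolution is causal, Poincar\'e covariant, and unitary between Cauchy surfaces. There is no loss of derivatives: a solution is $C^q$ up to the boundary if and only if its data are $C^q$ and compatible to order $q$. Thus neither repeated bounces nor triple collisions create singularities.
\item \emph{A bound on the number of collisions} (Proposition~\ref{prop:flux}). Suppose the photons are indistinguishable. Unless a photon is enclosed between two perfectly reflecting electrons, the probability flux into collisions involving photons, integrated over all time, is bounded uniformly in the normalized state.
\item \emph{Scattering} (Theorem~\ref{thm:scatt}). The states without enclosed photons are exactly those which separate, as $t\to\pm\infty$, into free photons and a purely electronic system. In particular, if the electrons interact only through the photons and the transmission amplitudes are nonzero, however small, then every state is asymptotically free. No restriction on the energy or the particle number is needed.
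\end{enumerate}

The existence proof uses the multi-time characteristics of \cite{Lie2015,LN2015} and, like \cite{LN2020}, a fixed-point iteration. We glue the characteristics across all contacts at once, and we integrate along paths determined by the ordering of the null coordinates alone. This is what gives control of derivatives of every order. The scattering proof follows the method of smooth perturbations and positive commutators of Kato \cite{Kat1966} and Lavine \cite{Lav1971}. Its key ingredient is a bounded monotone observable, namely the directions of the photons weighted exponentially by the number of electrons on one side of them.

Section 2 fixes notation. Section 3 classifies the contact conditions and formulates the model. Section 4 states and proves well-posedness. Section 5 bounds the number of collisions, Section 6 develops the scattering theory, and Section 7 lists what remains open.

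\section{Preliminaries}

\subsection{One-body wave functions and equations}

We put $\hbar=c=1$. An event $\bx=(t,s)\in\R^{1,1}$ has null coordinates
\[
a=s-t,\qquad b=s+t .
\]
In the representation used in \cite{KLTZ2020}, the Dirac equation reads
\begin{equation}\label{eq:one}
(\partial_t-\vs\,\partial_s)\psi_\vs=-im\,\psi_{-\vs},\qquad \vs\in\{-,+\},
\end{equation}
so the sign $-$ means right-moving and $+$ means left-moving. The current is
\[
(j^0,j^1)=(|\psi_-|^2+|\psi_+|^2,\ |\psi_-|^2-|\psi_+|^2).
\]
A boost of rapidity $\eta$ multiplies $\psi_\pm$ by $e^{\mp\eta/2}$.

The photon wave function has two components $\chi_\pm$. They satisfy \eqref{eq:one} with $m=0$, and a boost multiplies them by $e^{\mp\eta}$. The photon current involves a constant future-directed time-like vector $X$. The rescaled components
\begin{equation}\label{eq:rescale}
\psi_\pm:=\sqrt{(X^0\pm X^1)/2}\;\chi_\pm
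\end{equation}
have the same current and transformation law as a massless Dirac spinor. We apply \eqref{eq:rescale} to every photon index, after which $X$ no longer appears. From now on a \emph{photon} is a particle with $m=0$ and an \emph{electron} is any particle with $m>0$. Different electrons may have different masses.

\subsection{Configuration spacetime}

The space-like configurations $x=(\bx_1,\dots,\bx_N)$ that are ordered from left to right form the open convex set
\[
\So=\{a_1<\dots<a_N,\ \ b_1<\dots<b_N\}.
\]
We define the coincidence sets, the initial surface, and a union of hyperplanes by
\[
\sC_k=\{x\in\Sc:\bx_k=\bx_{k+1}\},\qquad
\cI=\{x\in\Sc:t_1=\dots=t_N=0\},\qquad
\sB=\bigcup_{j\ne k}\{a_j=b_k\}.
\]
We identify $\cI$ with the closure of $\cQ=\{s_1<\dots<s_N\}\subset\R^N$. The light cone of $\bx_k$ cuts the interval $I_k(x)=[s_k-|t_k|,\,s_k+|t_k|]$ out of the initial line. Put
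\[
\Delta(x)=\{x'\in\Sc:\ I_k(x')\subset I_k(x)\text{ and }t_k't_k\ge0\text{ for all }k\}.
\]
This set is compact, and $x'\in\Delta(x)$ implies $\Delta(x')\subset\Delta(x)$.

By a \emph{Cauchy surface} we mean the graph $\Sigma=\{t=h(s)\}$ of a smooth function with $|h'|<1$ and $|s|-|h(s)|\to\infty$ as $|s|\to\infty$. Equivalently, $\Sigma=\{b=g(a)\}$ for an increasing diffeomorphism $g$ of $\R$. Every $x\in\So$ lies in $\Sigma^N$ for some $\Sigma$. A function is called $C^q$ on the closure of an open convex set if its derivatives up to order $q$ extend continuously to that closure.

\section{Conserved currents and the boundary conditions}

\subsection{The general contact condition}

Consider $N$ labeled particles with masses $m_i\ge0$. Their wave function $\Psi$ is defined on space-like configurations, has one sign index per particle, and satisfies \eqref{eq:one} in each particle's variables.

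Fix two particles $i\neq j$, and fix the events and signs of all the others. Let the events of $i$ and $j$ merge, with $i$ on the left. We write $\Psi^{ij}_\In$ for the limit of the component in which $(i,j)$ have signs $(-,+)$, and $\Psi^{ij}_\Out$ for the limit of the component with signs $(+,-)$. In this notation, local current conservation \cite[Prop.~4.3]{KLTZ2020} is the identity
\begin{equation}\label{eq:cons}
|\Psi^{ij}_\Out|^2+|\Psi^{ji}_\Out|^2=|\Psi^{ij}_\In|^2+|\Psi^{ji}_\In|^2 .
\end{equation}

\begin{prop}\label{prop:class}
Any set of constant linear relations among the one-sided limits of the pair $i,j$ which implies \eqref{eq:cons} also implies
\begin{equation}\label{eq:contact}
\begin{pmatrix}\Psi^{ij}_\Out\\ \Psi^{ji}_\Out\end{pmatrix}
=U_{ij}\begin{pmatrix}\Psi^{ij}_\In\\ \Psi^{ji}_\In\end{pmatrix}
\qquad\text{for some}\qquad
U_{ij}=\begin{pmatrix}r_{ij}&\tau_{ij}\\ \tau_{ji}&r_{ji}\end{pmatrix}\in U(2).
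\end{equation}
Conversely, \eqref{eq:contact} implies \eqref{eq:cons} and is invariant under boosts and translations.
\end{prop}

\begin{proof}
On the subspace defined by the relations, \eqref{eq:cons} shows that the outgoing pair vanishes whenever the incoming pair does. The outgoing pair is therefore a linear function of the incoming pair. This function is an isometry on a subspace of $\C^2$, so it extends to a unitary matrix. For the converse, note that a boost multiplies all four amplitudes by the same factor.
\end{proof}

So it suffices to study \eqref{eq:contact}. The numbers $r_{ij}$ and $\tau_{ij}$ are reflection and transmission amplitudes. The choice $r_{ij}=r_{ji}=0$, $\tau_{ij}=\tau_{ji}=1$ means that the pair does not interact. The boundary condition of \cite{KLTZ2020} is $r_{ij}=r_{ji}=e^{-i\theta}$, $\tau_{ij}=\tau_{ji}=0$.

\subsection{Defining equations of the many-body dynamics}

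We collect the $N!$ orderings into one function on $\So$. For a permutation $\pi$ and $\vs\in\{-,+\}^N$, let $\psi_\vs(x)(\pi)$ be the value of $\Psi$ when particle $\pi(k)$ is at $\bx_k$ with sign $\vs_k$, for each $k$. Then $\psi_\vs(x)\in E:=\C^{N!}$. Define operators on $E$ by
\begin{equation}\label{eq:MS}
\begin{aligned}
(M_kv)(\pi)&=m_{\pi(k)}\,v(\pi),\\
(S_kv)(\pi)&=r_{\pi(k)\pi(k+1)}\,v(\pi)+\tau_{\pi(k)\pi(k+1)}\,v\big(\pi\circ(k\;k{+}1)\big).
\end{aligned}
\end{equation}
The $M_k$ are Hermitian, the $S_k$ are unitary, and
\begin{equation}\label{eq:comm}
[M_j,M_k]=0,\qquad [M_j,S_k]=0\ \ (j\ne k,k+1),\qquad [S_j,S_k]=0\ \ (|j-k|\ge2).
\end{equation}
Section 4 uses only these properties, so there $E$ may be any finite-dimensional Hilbert space. This allows internal degrees of freedom. It also allows Bose or Fermi statistics within each species: if the amplitudes depend only on the species, then $M_k$ and $S_k$ preserve the corresponding subspace of $E$.

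Let $\vs^k$ be $\vs$ with its $k$-th sign reversed. Given $\vs$, we call
\[
z_k:=b_k\ \text{ if }\vs_k=-,\qquad z_k:=a_k\ \text{ if }\vs_k=+
\]
the \emph{moving} coordinate of $\bx_k$. The other null coordinate of $\bx_k$ is its \emph{fixed} coordinate. The $N$ wave equations, the contact conditions and the initial condition become
\begin{align}
\partial_{z_k}\psi_\vs&=(B_k\psi)_\vs:=\tfrac i2\,\vs_k M_k\psi_{\vs^k}&&\text{in }\So,\quad 1\le k\le N,\label{eq:pde}\\
\psi_{\cdots+-\cdots}&=S_k\,\psi_{\cdots-+\cdots}&&\text{on }\sC_k,\quad 1\le k<N,\label{eq:bc}\\
\psi&=\opsi&&\text{on }\cI.\label{eq:ic}
\end{align}
In \eqref{eq:bc} the displayed signs are in positions $k,k+1$, and the remaining signs are the same on both sides.

A \emph{solution} is a continuous function on $\Sc$ for which the derivatives in \eqref{eq:pde} exist and \eqref{eq:pde}--\eqref{eq:ic} hold. By continuity, the integrated form of \eqref{eq:pde} then also holds along segments in $\partial\So$. Data are \emph{compatible} if they satisfy \eqref{eq:bc}.

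At equal times, \eqref{eq:pde} gives $i\partial_t\psi=H\psi$, with the differential expression
\[
(H\psi)_\vs=\sum_k\big(i\vs_k\partial_{s_k}\psi_\vs+M_k\psi_{\vs^k}\big).
\]
The total probability on the Cauchy surface $\Sigma=\{t=h(s)\}$ is
\[
\|\psi\|_\Sigma^2=\sum_\vs\int_\cQ\big|\psi_\vs\big(h(s_1),s_1,\dots,h(s_N),s_N\big)\big|^2\prod_k\big(1+\vs_kh'(s_k)\big)\,ds .
\]
We denote the corresponding $L^2$ space by $\cH_\Sigma$, and by $\cH$ when $h=0$. For pointwise estimates we use $|\psi|:=\max_\vs|\psi_\vs|$.

\section{The initial-boundary-value problem for $N$-time wave functions}

Let $\cD$ be the space of $\opsi\in C_c^\infty(\overline\cQ)$ such that $H^l\opsi$ is compatible for every $l\ge0$. It contains $C_c^\infty(\cQ)$, so it is dense in $\cH$.

\begin{thm}\label{thm:main}
Let $N\ge1$, let Hermitian $M_k$ and unitary $S_k$ satisfy \eqref{eq:comm}, and put $m=\max_k\|M_k\|$. Let $\opsi$ be continuous on $\overline\cQ$ and compatible. No decay is assumed.
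\begin{enumerate}
\item[(a)] The problem \eqref{eq:pde}--\eqref{eq:ic} has exactly one solution on $\Sc$. It satisfies
\begin{equation}\label{eq:sup}
|\psi(x)|\le e^{m(|t_1|+\dots+|t_N|)}\max_{\Delta(x)\cap\cI}|\opsi| .
\end{equation}
\item[(b)] If $\opsi\in C^q(\overline\cQ)$ with $1\le q\le\infty$, then $\psi$ is locally Lipschitz, and it is $C^q$ on the closure of each component of $\So\setminus\sB$. It depends continuously on $\opsi$ in the corresponding local $C^q$ topologies.
\item[(c)] In the situation of (b), $\psi\in C^q(\Sc)$ if and only if $H^l\opsi$ is compatible for all integers $0\le l\le q$.
\item[(d)] Existence and uniqueness hold for continuous compatible data on any Cauchy surface. The map $\psi|_\Sigma\mapsto\psi|_{\Sigma'}$ on compactly supported data extends to a unitary operator $\cH_\Sigma\to\cH_{\Sigma'}$. Boosts and translations of solutions define a unitary action of the proper orthochronous Poincar\'e group on $\cH$.
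\item[(e)] $H$ is essentially self-adjoint on $\cD$. Its closure generates the equal-time evolution, which leaves $\cD$ invariant.
\end{enumerate}
\end{thm}

For $N=2$, $q=1$ and perfect reflection, (a) and (b) recover the well-posedness theorem of \cite{KLTZ2020}.

\begin{proof}
For use in Step 6, we allow in Steps 1--3 that $M_k$ is replaced by $\omega(a_k)M_k$, with $\omega$ a smooth real function. In that case $m$ in \eqref{eq:sup} means the maximum of $\|\omega(a_k)M_k\|$ over $k$ and over $\Delta(x)$. Put
\[
\ell(x)=\sum_k|b_k-a_k|=2\sum_k|t_k| .
\]

{\bf Step 1.} \emph{A path to the initial surface.}
Call the components of $\So\setminus\bigcup_{j,k}\{a_j=b_k\}$, where now $j=k$ is included, \emph{chambers}. There are finitely many, they are convex, and their closures cover $\Sc$. Fix a chamber $\cK$, a point $x\in\cK$ and signs $\vs$. Let $y_1<\dots<y_{2N}$ be the null coordinates of $x$ in increasing order.

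We lead $(x,\vs)$ to $\cI$ by two kinds of operations.
\begin{itemize}
\item A \emph{move} slides one moving coordinate from a value $y_l$ to a neighboring value $y_{l\pm1}$, towards the fixed coordinate of the same event, without leaving $\Sc$.
\item A \emph{swap} exchanges opposite signs $\vs_k,\vs_{k+1}$ at a configuration with $\bx_k=\bx_{k+1}$.
\end{itemize}
Suppose that at some stage there are events with $t_k>0$, but none of them can be moved. Take such a $k$. If $\vs_k=-$, then necessarily $k>1$ and $b_{k-1}=b_k$, so that $t_{k-1}>0$. If $\vs_k=+$, then $k<N$ and $a_{k+1}=a_k$, so that $t_{k+1}>0$. A maximal block of consecutive indices with positive times therefore begins with $+$ and ends with $-$. It contains an adjacent pair $+-$, and for this pair both $a_k=a_{k+1}$ and $b_k=b_{k+1}$. We swap it to $-+$. Only finitely many such swaps can be made in a row, so eventually a move is possible. Events with negative times are treated in the same way, with $a$ and $b$ interchanged and all signs reversed. After finitely many operations we reach a point $x^0\in\cI$, with some signs $\vs_{(0)}$.

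Every choice made here depends only on the order of the coordinates. We make the choices once for all $x\in\cK$. By continuity the same recipe gives a path for every $x\in\overline\cK$. This path lies in $\Delta(x)$, and $\ell$ decreases along it at unit speed. If $\partial_{z_k}\psi_\vs=f^k_\vs$ along the moves and \eqref{eq:bc} holds at the swaps, then
\begin{equation}\label{eq:path}
\psi_\vs(x)=G_0\,\psi_{\vs_{(0)}}(x^0)+\sum_{i\ge1} G_i\int_{y_{l_i}}^{y_{l_i+1}}f^{k_i}_{\vs_{(i)}}\big(\xi_i(x,\lambda)\big)\,d\lambda,\qquad x\in\overline\cK .
\end{equation}
The sum is finite and the $G_i$ are constant unitary matrices. Each null coordinate of $x^0$ and of $\xi_i(x,\lambda)$ is a specified one of $y_1,\dots,y_{2N},\lambda$. The order relations among the coordinates of $\xi_i(x,\lambda)$ are the same for all $x\in\cK$ and $y_{l_i}<\lambda<y_{l_i+1}$. Hence \emph{each $\xi_i$ takes its values in a single closed chamber}.

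\medskip
{\bf Step 2.} \emph{The inhomogeneous problem.}
Let $f^1,\dots,f^N$ be continuous on $\Sc$, and assume:
\begin{enumerate}
\item[(i)] for $j\ne k$, the derivative $\partial_{z_j}f^k_\vs$ exists in $\So$, is continuous, and equals $\partial_{z_k}f^j_\vs$;
\item[(ii)] $f^j$ satisfies \eqref{eq:bc} on $\sC_k$ whenever $j\ne k,k+1$.
\end{enumerate}
We claim that there is a continuous $\psi$ on $\Sc$ which satisfies $\partial_{z_k}\psi_\vs=f^k_\vs$ for all $k$, together with \eqref{eq:bc} and \eqref{eq:ic}.

Choose $0\le d\le N$ and numbers $\alpha_1<\dots<\alpha_d$ and $\beta_1<\dots<\beta_{N-d}$. They specify $d$ right-moving and $N-d$ left-moving null lines. For $\vs$ with $d$ minus signs, let $C_\vs$ be the set of $x\in\Sc$ whose fixed $a$-coordinates are the $\alpha_i$ and whose fixed $b$-coordinates are the $\beta_i$. In the coordinates $(z_1,\dots,z_N)$ this is a convex polyhedron, whose interior is nonempty and lies in $\So$. By (i), the continuous form $\sum_kf^k_\vs\,dz_k$ is closed in the interior. It therefore has primitives, and these extend continuously to $C_\vs$. Let $\mathcal A_\vs$ be the set of primitives. A primitive is determined by its value at any one point, and that value is arbitrary.

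Each $C_\vs$ contains a point $x^*$ at which all adjacent pairs with signs $-+$ coincide simultaneously. To obtain it, give each moving $a$-coordinate the value of the nearest fixed $a$-coordinate to its left, and each moving $b$-coordinate the value of the nearest fixed $b$-coordinate to its right. Where there is none, use a very negative, respectively very positive, constant.

Let $\vs'$ arise from $\vs$ by changing $-+$ to $+-$ in positions $k,k+1$. The set
\[
\Gamma=C_\vs\cap\sC_k=C_{\vs'}\cap\sC_k
\]
is nonempty and convex, and $\bx_k=\bx_{k+1}$ is constant on it. By (ii), $F'-S_kF$ is constant on $\Gamma$ for any $F\in\mathcal A_\vs$ and $F'\in\mathcal A_{\vs'}$. Requiring this constant to be zero defines a bijection $\mathcal A_\vs\to\mathcal A_{\vs'}$.

If two different changes of this kind are available at $\vs$, in positions $j$ and $k$, then $|j-k|\ge2$. Performing them in the two possible orders sends $F$ to primitives whose values at $x^*$ are $S_jS_kF(x^*)$ and $S_kS_jF(x^*)$. These are equal by \eqref{eq:comm}. Moreover, every maximal sequence of changes ends at $(+\cdots+-\cdots-)$. By induction on the number of pairs in which a $-$ precedes a $+$, the composite bijection from $\mathcal A_\vs$ to $\mathcal A_{+\cdots+-\cdots-}$ does not depend on the sequence. (This is the usual diamond lemma argument.) It follows that there are families $(F_\vs)$ of primitives satisfying all the conditions \eqref{eq:bc}, and that exactly one such family has a prescribed value at a prescribed point of a prescribed $C_\vs$.

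Our null lines meet $\{t=0\}$ in a single configuration $x^0\in\cI$. The sign sequences with $x^0\in C_\vs$ differ from each other only by swaps at ties $\alpha_i=\beta_j$. Since $\opsi$ is compatible, exactly one family satisfies $F_\vs(x^0)=\opsi_\vs(x^0)$ for all of them. We set $\psi_\vs=F_\vs$ on $C_\vs$.

Letting the null lines vary, we have defined $\psi_\vs(x)$ whenever $(x,\vs)$ is \emph{regular}, meaning that its fixed $a$-coordinates are distinct and its fixed $b$-coordinates are distinct. This includes all $x\in\So$. When $\vs_k\ne\vs_{k+1}$, it also includes a dense subset of $\sC_k$.

Moves and swaps do not change the null lines. So \eqref{eq:path} holds for all regular $(x,\vs)$ with $x\in\overline\cK$, and its right-hand side is continuous on $\overline\cK$. Any segment in $\So$ splits into a bounded number of pieces, each lying in one closed chamber. Hence $\psi$ is uniformly continuous on bounded subsets of $\So$. Its continuous extension to $\Sc$ is given by \eqref{eq:path} on each $\overline\cK$, and so agrees with the values already assigned at regular boundary points. Conditions \eqref{eq:bc} and \eqref{eq:ic} now hold everywhere by density. This proves the claim.

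\medskip
{\bf Step 3.} \emph{Existence and uniqueness.}
Let $\psi^{(0)}$ be given by Step 2 with $f=0$ and data $\opsi$. For $\nu\ge1$, let $\psi^{(\nu)}$ be given by Step 2 with $f^k=B_k\psi^{(\nu-1)}$ and zero data. The hypotheses hold inductively. Indeed, with $\psi^{(-1)}=0$,
\[
\partial_{z_j}\big(B_k\psi^{(\nu-1)}\big)_\vs=\big(B_kB_j\psi^{(\nu-2)}\big)_\vs\qquad(j\ne k),
\]
and $B_jB_k=B_kB_j$, which gives (i). Condition (ii) follows from $[M_j,S_k]=0$. By \eqref{eq:path} and induction,
\[
|\psi^{(\nu)}(x)|\le\frac{(m\,\ell(x)/2)^\nu}{\nu!}\max_{\Delta(x)\cap\cI}|\opsi| .
\]
Thus $\psi=\sum_\nu\psi^{(\nu)}$ converges locally uniformly to a solution obeying \eqref{eq:sup}.

We prove uniqueness in a local form, which is needed in Section 6.
\begin{enumerate}
\item[(U)] \emph{Let $\psi$ be continuous on $\Sc$ and satisfy \eqref{eq:pde}. If it satisfies \eqref{eq:bc} within $\Delta(x)$ and vanishes on $\Delta(x)\cap\cI$, then it vanishes on $\Delta(x)$.}
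\end{enumerate}
To see this, apply \eqref{eq:path} with $f^k=B_k\psi$ at each point of $\Delta(x)$. For $\mu>0$ this gives
\[
\max_{\Delta(x)}e^{-\mu\ell}|\psi|\le\frac m{2\mu}\max_{\Delta(x)}e^{-\mu\ell}|\psi| ,
\]
and we take $\mu>m$. Part (a) is proved.

\medskip
{\bf Step 4.} \emph{Piecewise regularity.}
It suffices to treat finite $q$. We work in the part of $\Sc$ where all $|a_k|,|b_k|\le R$; it contains $\Delta(x)$ for each of its points. For continuous functions that are $C^q$ on every closed chamber, and for $\mu\ge1$, put
\[
\|f\|_\mu=\max_{\cK}\ \max_{|\gamma|\le q}\ \mu^{-|\gamma|}\sup_{\cK}e^{-\mu\ell}|\partial^\gamma f| ,
\]
the supremum being restricted to this bounded region.

Each $\xi_i$ is linear and takes values in one closed chamber. So if $f$ is in this class, the integrals in \eqref{eq:path} are $C^q$ on $\overline\cK$. A derivative of order $|\gamma|$ of such an integral is a sum of terms of two types. The first are integrals of derivatives of $f$ of order $|\gamma|$. The second, present only if $|\gamma|\ge1$, are endpoint values of derivatives of order $|\gamma|-1$. Along the path we have $\ell\le\ell(x)$ and $\int e^{\mu\ell}\,d\lambda\le e^{\mu\ell(x)}/\mu$. Terms of both types are therefore bounded by a constant times $\mu^{|\gamma|-1}e^{\mu\ell(x)}\|f\|_\mu$. Hence
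\[
\|\psi^{(0)}\|_\mu\le C\|\opsi\|_{C^q(\overline\cQ\cap[-R,R]^N)},\qquad
\|\psi^{(\nu)}\|_\mu\le\frac C\mu\,\|\psi^{(\nu-1)}\|_\mu ,
\]
with $C$ independent of $\mu$ and $\nu$. For large $\mu$ the series converges in this norm. So $\psi$ is $C^q$ on each closed chamber and depends continuously on the data. Being continuous on the convex set $\Sc$, it is locally Lipschitz.

It remains to show that no derivative jumps across a facet contained in $\{a_k=b_k\}$. We use an elementary observation.
\begin{enumerate}
\item[(J)] \emph{Let $l\le q$, and let $Z$ be a constant vector field transversal to a common facet of two chambers. If neither the derivatives of $\psi_\vs$ of order less than $l$ nor $Z^l\psi_\vs$ jump across the facet, then no derivative of $\psi_\vs$ of order $l$ does.}
\end{enumerate}
This holds because the derivatives of order $l$ are spanned by $Z^l$ and by tangential derivatives of derivatives of order $l-1$.

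The field $Z=\partial_{z_k}$ is transversal to $\{a_k=b_k\}$, and $Z^l\psi_\vs=Z^{l-1}(B_k\psi)_\vs$. Induction on $l$, for all components together, shows that nothing jumps there. Each component of $\So\setminus\sB$ is convex, and generic segments in it pass from one chamber to the next through such facets. So the derivatives up to order $q$ are uniformly continuous on bounded subsets of the component. This proves (b).

\medskip
{\bf Step 5.} \emph{Conservation of probability.}
The following is the Stokes argument of \cite{Lie2015,LN2015}, written in coordinates. Let $\opsi$ be compatible, $C^1$, and supported in $[-R,R]^N$. By \eqref{eq:sup},
\begin{equation}\label{eq:supp}
\psi(x)=0\quad\text{unless}\quad |s_k|\le R+|t_k|\ \text{ for all }k .
\end{equation}
For $0\le\lambda\le1$, let $\phi(\lambda,s)$ be the restriction of $\psi$ to the Cauchy surface $\{t=\lambda h(s)\}$. It is Lipschitz and compactly supported in $[0,1]\times\overline\cQ$. The set of $(\lambda,s)$ corresponding to points of $\sB$ has measure zero. With $\rho_j=1+\lambda\vs_jh'(s_j)$, the equations \eqref{eq:pde} give, almost everywhere,
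\[
\partial_\lambda\sum_\vs|\phi_\vs|^2\prod_j\rho_j
=\sum_k\partial_{s_k}\Big(h(s_k)\sum_\vs\vs_k|\phi_\vs|^2\prod_{j\ne k}\rho_j\Big).
\]
The mass terms have canceled between $\vs$ and $\vs^k$, since $M_k$ is Hermitian. Integrate over $\cQ$. On the face $s_k=s_{k+1}$ we have $\vs_k\rho_{k+1}-\vs_{k+1}\rho_k=\vs_k-\vs_{k+1}$, so the boundary integrand is
\[
h(s_k)\sum_\vs(\vs_k-\vs_{k+1})\,|\phi_\vs|^2\prod_{j\ne k,k+1}\rho_j .
\]
It vanishes because $S_k$ is unitary. Therefore
\begin{equation}\label{eq:iso}
\|\psi\|_\Sigma=\|\opsi\|_\cH .
\end{equation}

This identity extends to continuous compatible data of compact support. Around each point of $\overline\cQ$ choose a ball of radius at most one, on which $\opsi$ oscillates by less than $\varepsilon$, and which meets only those faces that contain its center. Take a locally finite smooth partition of unity $(\chi_i)$ subordinate to such balls, with centers $s^{(i)}$. Then $\sum_i\chi_i\,\opsi(s^{(i)})$ is smooth, compatible, $\varepsilon$-close to $\opsi$, and supported in a compact set independent of $\varepsilon$. Now let $\varepsilon\to0$ and use \eqref{eq:sup}.

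\medskip
{\bf Step 6.} \emph{Arbitrary Cauchy surfaces.}
Let $\Sigma=\{b=g(a)\}$. For each particle change variables to $\tilde a=g(a)$, $\tilde b=b$, and put
\[
\tilde\psi_\vs=\psi_\vs\prod_{k:\,\vs_k=-}g'(a_k)^{-1/2}.
\]
This preserves $\So$ and \eqref{eq:bc}, and it turns $\Sigma$ into $\{\tilde t=0\}$. In \eqref{eq:pde} it replaces $M_k$ by $\omega(\tilde a_k)M_k$, where $\omega\circ g=(g')^{-1/2}$. So Steps 1--3 give existence and uniqueness for data on $\Sigma$.

By \eqref{eq:supp} in the new variables, compactly supported data on $\Sigma$ yield a solution with compact support on $\cI$. Hence the isometry $\cH\to\cH_\Sigma$ given by \eqref{eq:iso} has dense range, and is unitary. Finally, a boost or translation $\Lambda$ maps solutions to solutions and takes the norm on $\Sigma$ to the norm on $\Lambda\Sigma$. This proves (d).

\medskip
{\bf Step 7.} \emph{Global regularity.}
Let $T=\sum_k\partial_{t_k}$. This vector field is tangent to every $\sC_k$. If $\psi\in C^q(\Sc)$, then $T^l\psi=(-iH)^l\psi$ satisfies \eqref{eq:bc} for $l\le q$. So the conditions in (c) are necessary.

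Conversely, assume these conditions, and let $\psi^{[l]}$ be the solution with data $(-iH)^l\opsi$. For $l<q$ consider
\[
\phi_\varepsilon(x)=\varepsilon^{-1}\big(\psi^{[l]}(x+\varepsilon T)-\psi^{[l]}(x)\big)-\psi^{[l+1]}(x).
\]
It solves \eqref{eq:pde} and \eqref{eq:bc}. Its initial values are locally bounded uniformly in $0<\varepsilon\le1$, because $\psi^{[l]}$ is locally Lipschitz. They tend to zero pointwise on $\cQ$, because $\cQ$ does not meet $\sB$. So they tend to zero in $L^2$ on bounded sets.

Let $x$ lie in a chamber, and choose $\Sigma$ with $x\in\Sigma^N$. Multiply the initial values of $\phi_\varepsilon$ by a scalar cutoff that equals one on a large ball. This preserves compatibility, and by \eqref{eq:sup} it does not change the solution near $x$. By \eqref{eq:iso}, $\phi_\varepsilon\to0$ in $L^2$ on a neighborhood of $x$ in $\Sigma^N$. On the other hand, $\phi_\varepsilon\to T\psi^{[l]}-\psi^{[l+1]}$ uniformly near $x$. Hence $T\psi^{[l]}=\psi^{[l+1]}$ in every chamber.

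It follows that $T^l\psi=\psi^{[l]}$ has no jumps for $l\le q$. Since $T(a_j-b_k)=-2$, the field $T$ is transversal to every facet between chambers. By (J) and induction, no derivative of order at most $q$ jumps anywhere. As in Step 4, this gives $\psi\in C^q(\Sc)$ and proves (c).

By uniqueness and \eqref{eq:iso}, the equal-time evolution is a unitary group. By (c) and \eqref{eq:supp}, it leaves $\cD$ invariant and is strongly differentiable there, with derivative $-iH$. A dense invariant subspace on which a unitary group is strongly differentiable is a core for its generator \cite[Thm.~VIII.10]{RS1980}. This proves (e).
\end{proof}

\begin{rem}
No relation between $S_k$ and $S_{k+1}$ was used. The reason is geometric. There are only two null directions, so three null lines never cross pairwise, and the diagram that would require a Yang--Baxter relation does not occur.
\end{rem}

\begin{rem}
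Data in $\cH$ also determine a multi-time wave function. Given $x\in\So$, there are neighborhoods $J_k$ of $s_k$ such that, for all times $t_k'$ close to $t_k$, some Cauchy surface has $h=t_k'$ on $J_k$ for every $k$. Integrating \eqref{eq:iso} over these times shows that the solution map extends continuously from $\cH$ to $L^2_{\rm loc}(\So)$.
\end{rem}

\section{The number of collisions}

We return to the model \eqref{eq:MS}, with $n\ge1$ electrons and $p\ge1$ photons. We write $H$ also for the self-adjoint Hamiltonian. Call an electron $j$ \emph{opaque} if $\tau_{ij}=0$ for every photon $i$. From now on we assume:
\begin{equation}\label{eq:hyp}
\text{if an electron $j$ is not opaque, then $\tau_{ij}\ne0$ for every photon $i$.}
\end{equation}
This is automatic if the photons are indistinguishable. The electron-electron and photon-photon conditions remain arbitrary.

Let $P$ be the projection onto the orderings $\pi$ in which no photon lies between two opaque electrons. Exchanging two neighbors can affect this property only if they are a photon and an opaque electron, and for such a pair $S_k$ does not mix the two orderings. So $P$ commutes with all $S_k$ and $M_k$. It therefore commutes with the dynamics and preserves $\cD$.

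For a solution at equal times $t$, define
\[
\cF_{\rm pe}[\psi](t)=\sum_{k,\pi}\ \sum_{\vs:\ \vs_k\ne\vs_{k+1}}\ \int_{s_k=s_{k+1}}|\psi_\vs(\pi)|^2 ,
\]
where the first sum is over those $k,\pi$ for which $\pi(k),\pi(k+1)$ are a photon and an electron, in either order. Integrals over a face of $\overline\cQ$ are taken in its $N-1$ distinct coordinates. Define $\cF_{\rm pp}$ in the same way for pairs of photons, and put $\cF=\cF_{\rm pe}+\cF_{\rm pp}$. By \eqref{eq:cons}, and since the relative speed is $2$, $\cF$ is the probability flux into collisions that involve a photon. Its time integral plays the role of the expected number of such collisions.

Let $\kappa$ be the maximum of $(1+|r_{ij}|)/(1-|r_{ij}|)$ over photons $i$ and non-opaque electrons $j$, with $\kappa=0$ if all electrons are opaque. Put $K=1+2\kappa$.

\begin{prop}\label{prop:flux}
If $\opsi\in P\cD$, then
\[
\int_\R\cF_{\rm pe}[\psi]\,dt\le pK^n\|\opsi\|^2,\qquad
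\int_\R\cF_{\rm pp}[\psi]\,dt\le p^2(1+2pK^n)\|\opsi\|^2 .
\]
\end{prop}

\begin{proof}
Let $A(\vs,\pi)$ be a real function that does not depend on the signs of the electrons. As a multiplication operator it commutes with the mass terms, because photons are massless. For smooth solutions $\phi,\psi$ of \eqref{eq:pde} with compact spatial support, integration by parts gives
\begin{equation}\label{eq:balance}
\frac d{dt}\langle\phi,A\psi\rangle
=\sum_{k,\vs,\pi}(\vs_k-\vs_{k+1})\,A(\vs,\pi)\int_{s_k=s_{k+1}}\overline{\phi_\vs(\pi)}\,\psi_\vs(\pi).
\end{equation}
Take $\phi=\psi$, and group the terms in fours as in \eqref{eq:contact}. Each group contributes twice the outgoing squared amplitudes minus twice the incoming ones, weighted by the respective values of $A$. By \eqref{eq:cons}, a summand of $A$ that takes the same value on all four contributes nothing.

Assign to each photon a weight depending on the ordering:
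\[
w=\begin{cases}
\ \ K^{\#\{\text{electrons to its right}\}}&\text{if no opaque electron lies to its left},\\
-K^{\#\{\text{electrons to its left}\}}&\text{otherwise}.
\end{cases}
\]
Let $A$ be the sum, over all photons, of sign times weight. Then $|A|\le pK^n$.

At a contact of two electrons, $A$ takes the same value on all four amplitudes. This is also true at a contact of two photons, since they have equal weights and opposite signs. At a contact of a photon $i$ with an electron $j$, only the summand of photon $i$ varies. Let $w_L$ and $w_R$ be its weights when it is immediately to the left and to the right of $j$. Put $F^{ij}=|\Psi^{ij}_\In|^2+|\Psi^{ij}_\Out|^2$. On the left, the photon comes in with sign $-$ and goes out with sign $+$, and on the right it is the other way around. So the group contributes $2(w_LF^{ij}-w_RF^{ji})$. We claim that
\begin{equation}\label{eq:pos}
w_LF^{ij}-w_RF^{ji}\ge F^{ij}+F^{ji}.
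\end{equation}

Suppose first that $j$ is opaque. Then $w_R\le-1$. Either $w_L\ge1$, or the photon is enclosed between two opaque electrons when it is to the left of $j$. In the latter case $F^{ij}=0$, since $\psi=P\psi$. In both cases \eqref{eq:pos} holds.

Now suppose that $j$ is not opaque. Write $r=|r_{ij}|=|r_{ji}|<1$ and $\tau=|\tau_{ij}|=|\tau_{ji}|=\sqrt{1-r^2}$. The first rows of \eqref{eq:contact} and of the inverse relation give
\[
\tau|\Psi^{ji}_\In|\le|\Psi^{ij}_\Out|+r|\Psi^{ij}_\In|,\qquad
\tau|\Psi^{ji}_\Out|\le|\Psi^{ij}_\In|+r|\Psi^{ij}_\Out| .
\]
Squaring and adding, we get $\tau^2F^{ji}\le(1+r)^2F^{ij}$. Thus $F^{ji}\le\kappa F^{ij}$, and by symmetry $F^{ij}\le\kappa F^{ji}$. If no opaque electron lies to the left, then $w_L=Kw_R$ and $w_R\ge1$, and \eqref{eq:pos} follows from $KF^{ij}-F^{ji}\ge F^{ij}+F^{ji}$. Otherwise $w_R=Kw_L$ and $w_L\le-1$, and it follows from $KF^{ji}-F^{ij}\ge F^{ij}+F^{ji}$.

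We have shown that $\frac d{dt}\langle\psi,A\psi\rangle\ge2\cF_{\rm pe}[\psi]$. Integration in time gives the first bound.

For the second we count pairs, in the spirit of Glimm's interaction potential \cite{Gli1965}. Let $A'$ be the number of pairs of photons in which the left one has sign $+$ and the right one has sign $-$. Then $0\le A'\le p^2$. At a contact of two photons, $A'$ has a common value on the two incoming amplitudes, and it is larger by one on the two outgoing ones. Contacts of two electrons contribute nothing. Hence
\[
\frac d{dt}\langle\psi,A'\psi\rangle\ge\cF_{\rm pp}[\psi]-2p^2\cF_{\rm pe}[\psi],
\]
and we integrate once more.
\end{proof}

\section{Scattering and the release of photons}

\subsection{Electrons do not keep pace with light}

A free photon eventually overtakes a free electron. For interacting electrons this needs a proof. Their energies have both signs, so energy conservation does not prevent collisions from accelerating them without bound.

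\begin{prop}\label{prop:slow}
Consider $n$ electrons and no photons, with arbitrary contact conditions \eqref{eq:contact}. For every state and every $R\in\R$, the probability that some electron lies in $\{|s|>|t|-R\}$ tends to zero as $|t|\to\infty$.
\end{prop}

\begin{proof}
Space reflection and time reversal map this class of models to itself, and each model is translation invariant. So it suffices to consider the region $\{s>t\}$ as $t\to+\infty$. We pass to comoving coordinates by means of the unitary group
\[
(V(t)u)(s_1,\dots,s_n)=(e^{-itH}u)(s_1+t,\dots,s_n+t).
\]
For every $u\in\cH$, the function $u(t)=V(t)u$ satisfies, in the sense of distributions on $\R\times\cQ$,
\begin{equation}\label{eq:comoving}
\partial_tu_\vs=\sum_k(1+\vs_k)\,\partial_{s_k}u_\vs-i\sum_kM_ku_{\vs^k}.
\end{equation}
For $t\ge0$, \eqref{eq:sup} shows that $u(t,s)$ depends only on the data in $\prod_k[s_k,s_k+2t]$. In other words, supports move only to the left. Let $\Pi_k$ project onto the configurations with exactly $k$ positive coordinates. Then
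\begin{equation}\label{eq:tri}
\Pi_kV(t)\Pi_l=0\qquad(k>l,\ t\ge0).
\end{equation}
We must show that $\Pi_kV(t)\to0$ strongly for each $k\ge1$.

\medskip
{\bf Step 1.} \emph{The case $k=n$.}
By \eqref{eq:tri}, the projections $V(-t)\Pi_nV(t)$ decrease with $t$. Their strong limit $\Pi_\infty\le\Pi_n$ commutes with $V$. It suffices to show that any $u$ in its range is zero.

Write $u^-$ for the component with all signs $-$, and $u^\perp$ for the remaining components. Put $\sigma=s_1+\dots+s_n$. For data in $\cD$, \eqref{eq:comoving} gives
\[
\frac d{dt}\langle u(t),\arctan(\sigma)\,u(t)\rangle\le-2\,\big\|(1+\sigma^2)^{-1/2}u^\perp(t)\big\|^2 ,
\]
since the boundary terms cancel by \eqref{eq:cons}. By density, for all $u\in\cH$,
\begin{equation}\label{eq:left}
\int_0^\infty\big\|(1+\sigma^2)^{-1/2}u^\perp(t)\big\|^2dt\le2\|u\|^2 .
\end{equation}
The equation for $u^-$ in \eqref{eq:comoving} contains no spatial derivatives. So, again by density,
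\begin{equation}\label{eq:frozen}
\|u^-(t+\delta)-u^-(t)\|\le C\int_t^{t+\delta}\|u^\perp(t')\|\,dt'\qquad(\delta\ge0).
\end{equation}

Now let $u=\Pi_\infty u$. Then $u(t)$ is supported in $\{\sigma\ge0\}$ for all $t$. Since supports move to the left, we also have $\|1_{\sigma>L}\,u(t)\|\le\|1_{\sigma>L}\,u\|$ for $t\ge0$. Thus the part of $u(t)$ outside $\{0\le\sigma\le L\}$ is small for large $L$, uniformly in $t\geq 0$. Together with \eqref{eq:left} this yields
\begin{equation}\label{eq:avg}
\int_t^{t+2}\|u^\perp(t')\|\,dt'\to0\qquad(t\to\infty).
\end{equation}
For $0\le\delta\le1$, unitarity gives
\[
\|V(\delta)u-u\|=\int_t^{t+1}\|u(t'+\delta)-u(t')\|\,dt' .
\]
The right-hand side tends to zero by \eqref{eq:frozen} and \eqref{eq:avg}. Hence $u(t)=u$ for all $t$, and then \eqref{eq:avg} forces $u^\perp=0$. Equation \eqref{eq:comoving} for $\vs=(+,-,\dots,-)$ now reads $M_1u^-=0$. All masses are positive, so $u=0$.

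\medskip
{\bf Step 2.} \emph{$\Pi_kV(t)\Pi_k\to0$ strongly for $1\le k<n$.}
We use the labeled wave function. Split the electrons into a group of $n-k$ and a group of $k$. Let $u'$ and $u''$ be smooth compactly supported data for the two groups which vanish near all coincidences. Let $u'$ be supported in negative coordinates and $u''$ in positive ones. As the splitting varies, the products $u'\otimes u''$ span a dense subspace of $\Pi_k\cH$.

Let $\Psi'$ and $\Psi''$ be the multi-time solutions of the two subsystems. Their product satisfies all $n$ wave equations and the contact conditions within each group. Consider the region in which all times are nonnegative and the $k$ rightmost events have $a>0$. It contains $\Delta(x)$ for each of its points.

At nonnegative times, every electron of the first group has $a<0$ on the support of the product. A contact between the two groups within this support would therefore produce at least $n-k+1$ events with $a<0$, which is impossible in our region. So, in this region, the amplitudes for such contacts all vanish and their contact conditions hold trivially. By (U), the product coincides there with the solution of the full system. Consequently
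\[
\Pi_kV(t)(u'\otimes u'')=V'(t)u'\otimes\Pi_k''V''(t)u'',
\]
where primes refer to the subsystems. This tends to zero by Step 1, applied to the second group.

\medskip
{\bf Step 3.} \emph{Downward induction on $k$.}
Suppose that $\Pi_lV(t)\to0$ strongly for all $l>k$, where $k\ge1$. For $t\ge t_0$, \eqref{eq:tri} gives
\[
\|\Pi_ku(t)\|\le\|\Pi_kV(t-t_0)\Pi_ku(t_0)\|+\sum_{l>k}\|\Pi_lu(t_0)\| .
\]
Let first $t\to\infty$, using Step 2, and then $t_0\to\infty$.
\end{proof}

\subsection{Wave operators and asymptotic completeness}

Let $H_0$ be the Hamiltonian obtained by setting $r_{ij}=0$ and $\tau_{ij}=1$ whenever $i$ or $j$ is a photon, and keeping the electron-electron conditions. A product of a solution of the electron system with free photon solutions satisfies these conditions. By uniqueness,
\[
e^{-itH_0}=e^{-itH_{\rm el}}\otimes e^{-itH_{\rm ph}},
\]
where $H_{\rm el}$ describes the electrons alone and $H_{\rm ph}$ describes $p$ free photons.

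\begin{thm}\label{thm:scatt}
Consider $n\ge1$ electrons and $p\ge1$ photons, with arbitrary contact conditions \eqref{eq:contact} subject to \eqref{eq:hyp}.
\begin{enumerate}
\item[(a)] The strong limits $\Omega_\pm=\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}$ exist on $\cH$, and
\[
\operatorname{Ran}\Omega_+=\operatorname{Ran}\Omega_-=P\cH .
\]
\item[(b)] The operators $\Omega_\pm$ intertwine the actions of the Poincar\'e group for the two dynamics. The scattering operator $\Omega_+^*\Omega_-$ is unitary and Poincar\'e invariant.
\item[(c)] The system is asymptotically complete, in the sense that $\operatorname{Ran}\Omega_\pm=\cH$, if and only if at most one electron is opaque. If in addition the electrons have no direct contact interaction, then every state is asymptotic to a state of $n+p$ free particles.
\end{enumerate}
\end{thm}

\begin{proof}
Time reversal replaces each $U_{ij}$ by its transpose and does not change which electrons are opaque. So it suffices to treat $\Omega_+$.

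\medskip
{\bf Step 1.} \emph{Outgoing states.}
We use an outgoing subspace in the manner of Lax and Phillips \cite{LP1967}. Let $\cO$ be the span of all products $\Phi\otimes\chi_1\otimes\dots\otimes\chi_p$ of the following kind. The electron state $\Phi$ is continuous, compatible, and compactly supported in $(\alpha,\beta)^n$ for some $\alpha<\beta$. Each photon state $\chi_i$ is smooth and compactly supported. It is either purely left-moving and supported in $\{s<\alpha\}$, or purely right-moving and supported in $\{s>\beta\}$. Clearly $\cO\subset P\cH$.

Consider the $H_0$-solution with such product data, at nonnegative times. On its support the left-moving photons have $a\le b<\alpha$, the right-moving photons have $b\ge a>\beta$, and the electrons have $b>\alpha$ and $a<\beta$. So a photon never meets an electron or a photon of the opposite sign. All incoming and outgoing amplitudes that involve a photon vanish, and the contact conditions of $H$ hold as well. By (U), \emph{for data in $\cO$ the two multi-time solutions agree whenever all times are nonnegative.}

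\medskip
{\bf Step 2.} \emph{Existence.}
We claim that
\begin{equation}\label{eq:dist}
\operatorname{dist}(e^{-itH_0}\ophi,\cO)\to0\qquad(t\to\infty)
\end{equation}
for every $\ophi\in\cH$. It suffices to check this for products in which each photon has a definite sign and a smooth wave function supported in $(-R,R)$. At time $t>R$ these photons lie outside $[-(t-R),t-R]$ and move outward. By Proposition~\ref{prop:slow}, the electrons lie inside this interval with probability tending to one. This proves \eqref{eq:dist}.

Hence the vectors $e^{it_0H_0}v$, with $v\in\cO$ and $t_0\ge0$, are dense. By Step 1,
\begin{equation}\label{eq:wave}
e^{itH}e^{-itH_0}\,e^{it_0H_0}v=e^{it_0H}v\in P\cH\qquad(t\ge t_0).
\end{equation}
So $\Omega_+$ exists. It is an isometry whose range is a closed subspace of $P\cH$.

\medskip
{\bf Step 3.} \emph{The range.}
Let $\psi(t)=e^{-itH}\opsi$ with $\opsi\in P\cD$. Let $\phi(t)=e^{-itH_0}\ophi$, where $\ophi$ lies in the analogous core $\cD_0$ of $H_0$. Apply \eqref{eq:balance} with $A=1$. The electron-electron terms cancel, since there $\phi$ and $\psi$ satisfy the same unitary conditions. Thus
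\[
\Big|\frac d{dt}\langle\phi,\psi\rangle\Big|\le2\,\cF[\phi]^{1/2}\cF[\psi]^{1/2}.
\]
For $H_0$ no electron is opaque, so Proposition~\ref{prop:flux} gives $\int_\R\cF[\phi]\,dt\le C\|\ophi\|^2$ for all $\ophi\in\cD_0$. Integrate in time, use the Cauchy--Schwarz inequality, and take the supremum over unit vectors $\ophi\in\cD_0$. The result is
\[
\big\|e^{it_2H_0}\psi(t_2)-e^{it_1H_0}\psi(t_1)\big\|\le C'\Big(\int_{t_1}^{t_2}\cF[\psi]\,dt\Big)^{1/2}\qquad(t_1<t_2).
\]
By Proposition~\ref{prop:flux} for $H$, the right-hand side tends to zero as $t_1\to\infty$. So $e^{itH_0}\psi(t)$ converges to some vector $\phi_+$, and $\opsi=\Omega_+\phi_+$. Since $P\cD$ is dense in $P\cH$, this proves (a). Part (c) follows, because $P$ is the identity exactly when at most one electron is opaque.

\medskip
{\bf Step 4.} \emph{Covariance.}
Let $\phi$ be the multi-time $H_0$-solution with data $e^{it_0H_0}v$, where $v\in\cO$. Let $\psi$ be the $H$-solution with data $\Omega_+e^{it_0H_0}v=e^{it_0H}v$. They agree when all $t_k\ge t_0$, and both satisfy \eqref{eq:supp} for some $R$. The time coordinate of any other inertial frame is bounded above on the set $\{t\le t_0,\ |s|\le R+|t|\}$. So after a boost or translation the two solutions still agree at all sufficiently late times. This says that $\Omega_+$ maps the data of the transformed $\phi$ to the data of the transformed $\psi$. By density, $\Omega_+$ intertwines the two actions. Finally, $\Omega_+^*\Omega_-$ is unitary because $\Omega_\pm$ are isometries with the same range.
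\end{proof}

\begin{cor}\label{cor:release}
For every state in $P\cH$ and every $L>0$, the probability that some photon is within distance $L$ of some electron tends to zero as $|t|\to\infty$. In the two-body model of \cite{KLTZ2020}, almost no pair of Bohmian trajectories stays at bounded distance for all $t\ge0$.
\end{cor}

\begin{proof}
For $H_0$, the first statement follows as in Step 2 above, with Proposition~\ref{prop:slow} applied to $R+L$. Theorem~\ref{thm:scatt}(a) transfers it to $H$.

With one electron, $P$ is the identity. By \cite[Cor.~7.2]{KLTZ2020}, almost all trajectories exist for all $t\ge0$, and in the rest frame of $X$ their positions at time $t$ have the density $\sum_\vs|\psi_\vs|^2$. So the probability that their distance never exceeds $L$ is at most the probability in the first statement, for every $t\ge0$. It is therefore zero. Now take the union over integers $L$.
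\end{proof}

\section{Summary and Outlook}

In one space dimension, every finite system of electrons and photons with contact conditions \eqref{eq:contact} has a well-posed, covariant and unitary multi-time dynamics. Its regularity is limited only by the regularity and compatibility of the data. For indistinguishable photons, the only obstruction to their eventual release is enclosure between two perfectly reflecting electrons.

Two questions about long times are not addressed here. One is the behavior of the enclosed states $(1-P)\cH$, to which the three-body system of \cite{FLTZ2023} belongs. The other is the scattering theory of $H_{\rm el}$ itself when the electrons interact directly, since Theorem~\ref{thm:scatt} treats that system as a single target. Our arguments rely on the ordering of points on a line and on there being only two null directions, so they give no information about $3+1$ dimensions.

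\begin{thebibliography}{KLTZ2020}

\bibitem[Dir1932]{Dir1932}
Dirac, P. A. M.,
``Relativistic quantum mechanics,''
\textit{Proc. R. Soc. Lond. A} \textbf{136}, 453--464 (1932).

\bibitem[FGS2004]{FGS2004}
Fr\"ohlich, J., Griesemer, M., and Schlein, B.,
``Asymptotic completeness for Compton scattering,''
\textit{Commun. Math. Phys.} \textbf{252}, 415--476 (2004).

\bibitem[FLTZ2023]{FLTZ2023}
Frolov, L., Leigh, S., and Tahvildar-Zadeh, A. S.,
``On the relativistic quantum mechanics of a photon between two electrons in 1+1 dimensions,''
arXiv:2312.06019.

\bibitem[Gli1965]{Gli1965}
Glimm, J.,
``Solutions in the large for nonlinear hyperbolic systems of equations,''
\textit{Comm. Pure Appl. Math.} \textbf{18}, 697--715 (1965).

\bibitem[Kat1966]{Kat1966}
Kato, T.,
``Wave operators and similarity for some non-selfadjoint operators,''
\textit{Math. Ann.} \textbf{162}, 258--279 (1966).

\bibitem[KLTZ2020]{KLTZ2020}
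Kiessling, M. K.-H., Lienert, M., and Tahvildar-Zadeh, A. S.,
``A Lorentz-covariant interacting electron-photon system in one space dimension,''
\textit{Lett. Math. Phys.} \textbf{110}, 3153--3195 (2020); arXiv:1906.03632.

\bibitem[KTZ2018]{KTZ2018}
Kiessling, M. K.-H., and Tahvildar-Zadeh, A. S.,
``On the quantum mechanics of a single photon,''
\textit{J. Math. Phys.} \textbf{59}, 112302 (2018).

\bibitem[Lav1971]{Lav1971}
Lavine, R. B.,
``Commutators and scattering theory. I. Repulsive interactions,''
\textit{Commun. Math. Phys.} \textbf{20}, 301--323 (1971).

\bibitem[LaPh1967]{LP1967}
Lax, P. D., and Phillips, R. S.,
\textit{Scattering Theory}, Academic Press, New York (1967).

\bibitem[Lie2015]{Lie2015}
Lienert, M.,
``A relativistically interacting exactly solvable multi-time model for two massless Dirac particles in 1+1 dimensions,''
\textit{J. Math. Phys.} \textbf{56}, 042301 (2015); arXiv:1411.2833.

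\bibitem[LiNi2015]{LN2015}
Lienert, M., and Nickel, L.,
``A simple explicitly solvable interacting relativistic $N$-particle model,''
\textit{J. Phys. A: Math. Theor.} \textbf{48}, 325301 (2015); arXiv:1502.00917.

\bibitem[LiNi2020]{LN2020}
Lienert, M., and Nickel, L.,
``Multi-time formulation of particle creation and annihilation via interior-boundary conditions,''
\textit{Rev. Math. Phys.} \textbf{32}, 2050004 (2020); arXiv:1808.04192.

\bibitem[ReSi1980]{RS1980}
Reed, M., and Simon, B.,
\textit{Methods of Modern Mathematical Physics I: Functional Analysis}, revised ed., Academic Press, New York (1980).

\end{thebibliography}

\end{document}
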